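\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, booktabs}

\newcommand{\F}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Zeta-like multizeta identities]{A short proof of the zeta-like multizeta identities for $\F_q[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the six identities of Lara Rodr\'iguez and Thakur for zeta-like multizeta values of depth two. One polynomial identity, proved by locating zeros and evaluating at a single point, gives all the power sums that are needed. The six identities then reduce to two cancellations. We also derive their family of arbitrary depth.
\end{abstract}

\maketitle

\section{Introduction}

Euler's formula $\zeta(2,1)=\zeta(3)$ shows that a multizeta value can be a rational multiple of the zeta value of the same weight. For Thakur's function field multizeta values \cite{T, Tm}, this phenomenon was studied by Lara Rodr\'iguez and Thakur \cite{LT1}, who called such values zeta-like. Their main theorem consists of six explicit identities in depth two.

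Their proof draws on two multiplicativity theorems from a companion paper \cite{LT2}, three of Carlitz's power sum evaluations, the functional equation of the Carlitz logarithm and, for one of the identities, a theorem of \cite{Tm}. The proof given here assumes none of these. Apart from the Frobenius map, it uses only that $\sum_{c\in\F_q}c^e=0$ for $0\le e<q-1$. We write the three power sums attached to $\zeta(a,b)$ and $\zeta(a+b)$ in terms of values of one and the same polynomial, and the identities appear on cancelling common factors.

Section 2 sets up the notation. Section 3 states the results and explains what is taken from earlier work. Section 4 contains the complete proofs. Section 5, on which nothing else depends, compares the formulas with the tables of \cite{LT1}.

\section{Notation and definitions}

\begin{tabular}{l l}
$q$ & a power of a prime $p$,\\
$A_+$ & the set of monic polynomials in $\F_q[t]$,\\
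$K$, $K_\infty$ & $\F_q(t)$ and its completion $\F_q((1/t))$,\\
$t_k$ & $t^{q^k}$, so that $f(t_k)=f^{q^k}$ for $f\in\F_q[t]$,\\
$[k]$ & $t_k-t$,\\
$\ell_d$ & $(t-t_1)(t-t_2)\dotsm(t-t_d)$.
\end{tabular}

\medskip

Empty products are $1$. For integers $w\ge1$ and $d\ge0$, put
\[
S_d(w)=\sum_{f\in A_+,\ \deg f=d}\frac1{f^w},\qquad
S_{\le d}(w)=\sum_{e=0}^dS_e(w),
\]
and let $S_d(w)=0$ for $d<0$. The iterated power sums and the multizeta values are
\begin{align*}
S_d(w_1,\dotsc,w_r)&=S_d(w_1)\sum_{d>d_2>\dotsb>d_r\ge0}S_{d_2}(w_2)\dotsm S_{d_r}(w_r),\\
\zeta(w_1,\dotsc,w_r)&=\sum_{d\ge0}S_d(w_1,\dotsc,w_r).
\end{align*}
The series converges in $K_\infty$, since $\deg S_d(w)\le -dw$. In depth two it reads
\[
\zeta(a,b)=\sum_{d\ge0}S_{d+1}(a)\,S_{\le d}(b).
\]
A value is \emph{zeta-like} if it lies in $K\cdot\zeta(w_1+\dotsb+w_r)$. Multiplying all the arguments by $p$ raises each of these sums to the $p$-th power.

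\section{Old and new forms of the results}

The main theorem of \cite{LT1} is the following.

\begin{theorem}[{\cite[Thm.~3.1]{LT1}}]\label{main}
Let $q$ be any prime power. If $n>0$, $1\le s<q$ and $0\le k_i<n$, then
\begin{equation}\label{m1}
\zeta\Bigl(q^n-\sum_{i=1}^sq^{k_i},\,(q-1)q^n\Bigr)
=\frac{(-1)^s}{\ell_1^{q^n}}\prod_{i=1}^s[n-k_i]^{q^{k_i}}\;
\zeta\Bigl(q^{n+1}-\sum_{i=1}^sq^{k_i}\Bigr).
\end{equation}
If $n\ge0$, $1\le s_1\le q$, $0\le s_2\le q-s_1$ and $0\le k_i\le n+1$, then the integers $a=s_1q^n$ and $b=s_1(q^{n+1}-q^n)+\sum_{i=1}^{s_2}(q^{n+1}-q^{k_i})$ satisfy
\begin{equation}\label{m2}
\zeta(a,b)=\frac{1}{\ell_1^{s_1q^n}}\,\zeta(a+b).
\end{equation}
In weights $q^3$ and $q^2$,
\begin{align}
\zeta\bigl(q^2-(q-1),\,(q-1)(q^2+1)\bigr)&=\frac{1-[2]^q}{\ell_1^{q^2-1}\ell_2}\,\zeta(q^3),\label{m3}\\
\zeta\bigl(2q-1,\,(q-1)(q^2+q-1)\bigr)&=\frac{1-[2]^q}{\ell_1^{q+1}\ell_2^{q-1}}\,\zeta(q^3),\label{m4}\\
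\zeta(1,\,q^2-1)&=\Bigl(\frac1{\ell_1}+\frac1{\ell_2}\Bigr)\zeta(q^2).\label{m5}
\end{align}
If $q>2$, $n\ge0$ and $-1\le j\le n$, then
\begin{equation}\label{m6}
\zeta\bigl((q-1)q^n-1,\,(q-1)q^{n+1}+q^n-q^{n-j}\bigr)
=-\frac{[n+1]}{[1]^{(q-1)q^n}}\,\zeta(q^{n+2}-q^{n-j}-1).
\end{equation}
\end{theorem}

It is easier to prove a more general statement. Its first part contains \eqref{m1}, \eqref{m2} and \eqref{m6}, and its second part contains \eqref{m3}, \eqref{m4} and \eqref{m5}.

\begin{theorem}\label{two}
Let $1\le r\le q$.

\textup{(i)} Let $0\le s<r$, and let $n,k_1,\dotsc,k_s,m_1,\dotsc,m_{q-r}$ be non-negative integers for which
\[
a=rq^n-\sum_{i=1}^sq^{k_i}\qquad\text{and}\qquad
b=q^{n+2}-rq^n-\sum_{i=1}^{q-r}q^{m_i}
\]
are positive. Then
\[
\zeta(a,b)=C\,\zeta(a+b),\qquad\text{where}\quad
C=\frac{\prod_{i=1}^s(t_{k_i}-t_{n+1})}{(t_n-t_{n+1})^r}.
\]

\textup{(ii)} If $a=rq-(r-1)$ and $b=q^3-a$, then
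\[
\zeta(a,b)=\frac{1-[2]^q}{[1]^{rq}\,[2]^{q+1-r}}\,\zeta(q^3).
\]
\end{theorem}

For completeness, we also prove the other theorem of \cite{LT1}.

\begin{theorem}[{\cite[Thm.~3.2]{LT1}}]\label{deep}
For all $q$ and all $n\ge0$,
\[
\zeta\bigl(1,q-1,(q-1)q,\dotsc,(q-1)q^n\bigr)
=\frac{(-1)^{n+1}}{[1]^{q^n}[2]^{q^{n-1}}\dotsm[n+1]}\,\zeta(q^{n+1}).
\]
\end{theorem}

Several later papers treat such identities. Chen \cite{Ch} proved families of arbitrary depth, which overlap Theorem~\ref{main} in depth two, by computing Anderson--Thakur polynomials and applying the criterion of \cite{CPY}. Gezmi\c{s} and Pellarin \cite[Thm.~7.2]{GP} recovered a family of $q$-power weight from multizeta values in Tate algebras. Lara Rodr\'iguez \cite{L}, again using \cite{LT2}, found relations that exchange powers of $q$ between the two arguments of $\zeta(a,b)$. These relations lead from the pairs of Theorem~\ref{main} to those of Theorem~\ref{two}, so our contribution lies in the proof rather than in the added generality.

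\medskip

{\bf Remarks.} (1) The plan of comparing $S_{d+1}(a,b)$ with $S_d(a+b)$, one degree at a time, comes from \cite{Tm, LT1}. Our proof of Theorem~\ref{deep} is a rearrangement of the induction in \cite{LT1}.

(2) Identity \eqref{key} below is known. Up to a Frobenius twist, it is the case of $q$ variables in a theorem of Pellarin and Perkins \cite[Thm.~1]{PP}. Its zeros were found by Angl\`es and Pellarin \cite[Prop.~10]{AP}. Dividing by these zeros and passing to leading coefficients are both steps in \cite{PP}, where the general theorem also requires interpolation by Carlitz polynomials. With exactly $q$ variables, there is a point at which every summand equals $1$. This determines the sum without any previous evaluation, and it lets us prove the identity from scratch in a few lines.

\section{Proofs}

For $N\ge1$ and $d\ge0$, consider the monic polynomial of degree $d$
\[
P_{N,d}(x)=(x-t_N)(x-t_{N+1})\dotsm(x-t_{N+d-1}).
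\]

\begin{lemma}\label{lem}
Write $P=P_{N,d}$. If $w=q^N-q^{k_1}-\dotsb-q^{k_s}>0$, with $0\le s\le q$ and $k_i\ge0$, then
\[
\frac{P(t_{k_1})\dotsm P(t_{k_s})}{P(t_{N-1})^q}=
\begin{cases}
S_{\le d}(w)&\text{if } s=q,\\
S_d(w)&\text{if } s<q.
\end{cases}
\]
\end{lemma}

\begin{proof}
We show that, in $K[x_1,\dotsc,x_q]$,
\begin{equation}\label{key}
\sum_{f\in A_+,\ \deg f\le d}\frac{f(x_1)\dotsm f(x_q)}{f^{q^N}}
=\frac{P(x_1)\dotsm P(x_q)}{P(t_{N-1})^q}.
\end{equation}
Call the left side $F$. At $x_1=t_{N+j}$, with $0\le j<d$, its summand becomes
\[
G(f)=\bigl(f(t_N)\dotsm f(t_{N+j-1})\bigr)^{q-1}f(x_2)\dotsm f(x_q).
\]
This is a form of degree $(j+1)(q-1)$ in the $d+1$ coefficients of $f$. As $j<d$, each of its monomials contains some coefficient to a power less than $q-1$, possibly $0$. Hence, as in the proof of the Chevalley--Warning theorem, $G$ sums to zero over $\F_q^{d+1}$. Since $G(0)=0$ and $G(cf)=G(f)$ for $c\in\F_q^\times$, that sum is $q-1$ times the sum over monic $f$. So $F$ vanishes at $x_1=t_{N+j}$.

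By symmetry, $P(x_1)\dotsm P(x_q)$ divides $F$. The quotient lies in $K$, because $F$ has degree at most $d$ in each variable. At $x_1=\dotsb=x_q=t_{N-1}$ every summand is $1$, so $F$ takes the value $1+q+\dotsb+q^d=1$. This proves \eqref{key}.

If $s=q$, put $x_i=t_{k_i}$ in \eqref{key}. If $s<q$, first take the coefficient of $(x_{s+1}\dotsm x_q)^d$, which retains exactly the $f$ of degree $d$, and then put $x_i=t_{k_i}$ for $i\le s$.
\end{proof}

Taking $N=1$ and all $k_i=0$ gives Carlitz's formula $S_d(w)=\ell_d^{-w}$ for $1\le w\le q$. In particular $S_d(q^m)=\ell_d^{-q^m}$ for $m\ge 0$, so
\begin{equation}\label{shift}
(t_m-t_{m+d})\,S_d(q^m)=S_{d-1}(q^m).
\end{equation}
This also holds for $-m\le d\le0$, where both sides vanish.

\begin{proof}[Proof of Theorem~\ref{two}]
(i) Fix $d\ge0$ and put $P=P_{n+2,d}$. In the expression
\[
a=q^{n+1}-(q-r)q^n-\sum q^{k_i}
\]
we subtract $q-r+s<q$ powers of $q$. As $P_{n+1,d+1}(x)=(x-t_{n+1})P(x)$, the lemma gives
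\begin{equation}\label{Sa}
S_{d+1}(a)=C\,\frac{\prod P(t_{k_i})}{P(t_n)^r}.
\end{equation}
The integers $b$ and $a+b$ are obtained from $q^{n+2}$ by subtracting, respectively, $q$ and $q-r+s$ powers of $q$. So the lemma also gives
\[
S_{\le d}(b)=\frac{P(t_n)^r\prod P(t_{m_i})}{P(t_{n+1})^q},\qquad
S_d(a+b)=\frac{\prod P(t_{k_i})\prod P(t_{m_i})}{P(t_{n+1})^q}.
\]
Thus $S_{d+1}(a)S_{\le d}(b)=C\,S_d(a+b)$, and we sum over $d$.

(ii) Now $P=P_{3,d}$. Formula \eqref{Sa} applies with $n=1$, $s=r-1$ and all $k_i=0$, for which $C=-[2]^{r-1}/[1]^{rq}$. In $b=q^3-(r-1)q-(q+1-r)$ we subtract $q$ powers of $q$. Therefore
\[
S_{d+1}(a)=C\,\frac{P(t)^{r-1}}{P(t_1)^r},\qquad
S_{\le d}(b)=P(t_1)^{r-1}P(t)^{q+1-r}\,S_d(q^3),
\]
where we used $S_d(q^3)=P(t_2)^{-q}$. Since $(t-t_j)^q=t_1-t_{j+1}$, we have
\[
\frac{P(t)^q}{P(t_1)}=\frac{t_1-t_{d+3}}{t_1-t_3}=1-\frac{t_3-t_{d+3}}{[2]^q}.
\]
Together with \eqref{shift}, this gives
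\[
S_{d+1}(a)S_{\le d}(b)=C\bigl(S_d(q^3)-[2]^{-q}S_{d-1}(q^3)\bigr).
\]
The sum over $d\ge0$ is $\zeta(a,b)=C(1-[2]^{-q})\zeta(q^3)$, as asserted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It only remains to choose the parameters. In Theorem~\ref{two}(i), note that $t_n-t_{n+1}=\ell_1^{q^n}$, and that $(-1)^{q-1}=1$ in $\F_q$.
\begin{itemize}
\item For \eqref{m1}, take $r=q$, replace $n$ by $n-1$, and use $t_k-t_n=-[n-k]^{q^k}$.
\item For \eqref{m2}, take $r=s_1$ and $s=0$. Let the $m_i$ be the given $k_1,\dotsc,k_{s_2}$, followed by $q-s_1-s_2$ copies of $n+1$.
\item For \eqref{m6}, take $r=q-1$, $s=1$, $k_1=0$ and $m_1=n-j$. The condition $s<r$ is the hypothesis $q>2$.
\end{itemize}
In each case the stated ranges make $a$ and $b$ positive.

In Theorem~\ref{two}(ii), use $\ell_1=-[1]$ and $\ell_2=[1][2]$. The case $r=q$ is \eqref{m3}, and the case $r=2$ is \eqref{m4}. The case $r=1$ is the $q$-th power of \eqref{m5}, and the $q$-th power map is injective on $K_\infty$.
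\end{proof}

\begin{proof}[Proof of Theorem~\ref{deep}]
Put $c_0=1$ and $c_m=c_{m-1}^q/(t-t_m)$, so that $c_{n+1}$ is the constant in the theorem. For $m,d\ge0$, let
\[
W_m(d)=S_d\bigl(1,q-1,\dotsc,(q-1)q^{m-1}\bigr),\qquad V_m(d)=c_mS_{d-m}(q^m),
\]
where $W_0(d)=S_d(1)$. It suffices to show that $W_m(d)=V_m(d)$, and then to sum over $d$ with $m=n+1$. The equality is clear if $m=0$. If $m\ge1$ and $d=0$, both sides vanish.

Let $m\ge1$. As $S_d(1)=1/\ell_d$, the product $\ell_dW_m(d)$ is the inner sum in the definition of $W_m(d)$. Passing from $d$ to $d+1$ increases this sum by
\[
S_d(q-1)\bigl(\ell_dW_{m-1}(d)\bigr)^q=\ell_dW_{m-1}(d)^q.
\]
Dividing by $\ell_d$, we obtain
\[
(t-t_{d+1})W_m(d+1)-W_m(d)=W_{m-1}(d)^q.
\]
On the other hand, \eqref{shift} gives $V_m(d)=(t_m-t_{d+1})V_m(d+1)$, whence
\[
(t-t_{d+1})V_m(d+1)-V_m(d)=(t-t_m)V_m(d+1)=V_{m-1}(d)^q.
\]
The two recursions agree, so $W_m(d)=V_m(d)$ for all $m$, by induction on $d$.
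\end{proof}

\section{Data}

The depth two tables in \cite[\S6]{LT1} contain pairs that were found numerically and are not marked there as proved. Each of them is an instance of Theorem~\ref{two}, as shown below. The five pairs $(2,21)$, $(2,27)$, $(5,18)$, $(5,24)$, $(5,27)$ for $q=4$ appear with both entries doubled, which only squares the ratio $\zeta(a,b)/\zeta(a+b)$.

\begin{center}
\begin{tabular}{c c l l}
\toprule
$q$ & $a$ & $b$ & Case of Theorem~\ref{two}\\
\midrule
3 & 15 & 62 & (i), $n=2$, $r=2$\\
\midrule
4 & 4 & 42, 54 & (i), $n=1$, $r=1$\\
4 & 7 & 24, 36, 39, 51, 54 & (i), $n=1$, $r=2$\\
4 & 10 & 36, 48, 51 & (i), $n=1$, $r=3$\\
4 & 10 & 54 & (ii), $r=3$\\
\midrule
5 & 9 & 40, 60, 64, 80, 84, 88, 104, 108, 112 & (i), $n=1$, $r=2$\\
5 & 13, 14 & 60, 80, 84, 104, 108 & (i), $n=1$, $r=3$\\
5 & 17, 18 & 80, 104 & (i), $n=1$, $r=4$\\
5 & 13 & 112 & (ii), $r=3$\\
5 & 17 & 108 & (ii), $r=4$\\
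\bottomrule
\end{tabular}
\end{center}

\end{document}
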